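# Optimal lag, sharp error law and lag locking for oscillating synchronization in time-delay systems with delay time modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillating synchronization, in which a response alternately lags and anticipates its drive, is analyzed without linearization in unidirectionally coupled systems with modulated delays. The optimal lag is shown to solve a functional equation that involves neither the nonlinearity nor the trajectory. It differs at first order from the accepted lag, the difference of the two delays. For slow modulation and a persistently oscillating drive, the synchronization error is bounded above and below by multiples of one explicit quantity, uniformly in the length of the delays. In a long-delay limit the optimal lag reduces the error to the order of its square, and no slowly varying lag nearby does better. For strong modulation, a locked form of oscillating synchronization is shown to exist on an open set of delays. Its lag switches between anticipatory, complete and lag values, and its error on periodically recurring windows is exponentially small. The piecewise linear drive is proved to be chaotic in this regime.

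**When the feedback delay of two coupled chaotic systems is modulated, the response can run behind the drive at some times and ahead of it at others. This behaviour has been described by inserting the instantaneous delays into the formula for constant delays. That step neglects two effects: a changing lag alters the speed at which the signal is replayed, and two modulated delay lines do not commute. We keep both effects exactly and find which lag the response follows, and how closely. We then show that strong modulation offers a far more accurate mechanism, in which the lag is locked to discrete values and tolerates finite changes of the coupling delay. All results are analytical and hold for every initial state of the response.**

## I. INTRODUCTION

Coupled chaotic systems can synchronize completely, $y(t)=x(t)$ [1], with a lag, $y(t)=x(t-\sigma)$ with $\sigma>0$ [2], or with anticipation, $\sigma<0$ [3]. In time-delay systems with a constant feedback delay $\tau_1$ and a constant coupling delay $\tau_2$, all three occur as exact solutions with $\sigma=\tau_2-\tau_1$ [3,4].

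Modulated delays entered this subject through Refs. [5,6]. Senthilkumar and Lakshmanan [7] found that modulating $\tau_1$ produces *oscillating synchronization*, which passes periodically through the three types. They assigned to it the lag $\tau_2-\tau_1(t)$ and a local Krasovskii–Lyapunov stability condition. The stability method was developed further in Refs. [8,9], and the phenomenon has been observed experimentally [10]. Prescribed time shifts can also be obtained by resetting the delay [11] or by redesigning the coupling [12].

More recently, Otto, Müller and Radons classified variable delays through the access map $t\mapsto t-\tau(t)$ [13]. They discovered laminar chaos, which consists of plateaus separated by bursts [14]. Khatun, Biswas and Banerjee reported generalized lag, complete and generalized anticipatory synchronization of laminar chaos [15], and Ref. [16] showed that it can be transmitted to a system with constant delay. In other settings, a small mismatch is known to act as an approximate time shift [17], and a linear system with two delay channels responds with approximately their weighted mean [18].

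The present work starts from a gap in this description. The difference system of Ref. [7] treats the lag as constant, both when the shifted drive is differentiated and when it is delayed. A stability condition for that system therefore does not show that the response follows the drive. To our knowledge, no estimate of the true error is available. We leave the equations of Ref. [7] unchanged and obtain a corrected lag with a global error bound, a matching lower bound, and a regime of exponential accuracy.

The paper is organized as follows. Section II derives the exact difference system. Section III gives the optimal lag and Sec. IV the sharp error law. Section V applies them to a constant coupling delay. Locked oscillating synchronization is established in Sec. VI, and chaos of its drive in Sec. VII. Section VIII summarizes the results.

## II. COUPLED SYSTEM AND THE EXACT DIFFERENCE SYSTEM

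### A. The coupled delay system

We consider the drive and response

$$\dot x=-ax+b_1f(x(t-\tau_1(t))),\tag{1a}$$

$$\dot y=-ay+b_2f(y(t-\tau_1(t)))+b_3f(x(t-\tau_2(t))),\tag{1b}$$

with $a>0$ and $b_1=b_2+b_3\ne0$. The function $f$ and the positive delays are bounded and Lipschitz. Put

$$g=b_1f/a,\quad \kappa=b_2/b_1,\quad R(t)=t-\tau_1(t),\quad R_2(t)=t-\tau_2(t).$$

Let $M=\sup|g|$, and let $L\ge1$ be a Lipschitz constant of $g$. Throughout we assume

$$q=|\kappa|L<1,\tag{2}$$

so that $|\kappa|<1$.

Our *reference system* is the one used in Refs. [7,19]. There $f$ is odd, with $f(x)=x$ on $[0,0.8]$, $f(x)=2-1.5x$ on $[0.8,4/3]$ and $f(x)=0$ beyond, and $g=1.2f$. Then $L=1.8$, and (2) reads $a>1.5|b_2|$.

Until the end of Sec. V we measure time in units of $1/a$, so that $a=1$. We write $\|\cdot\|$ for the essential supremum on the line, put $\beta_i=\|\tau_i'\|$, and assume $\beta_1<1$. After a transient, Eq. (1a) gives

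$$|x|\le M+1,\quad |\dot x|\le 2M+1,\quad |\ddot x|\le(2M+1)[1+L(1+\beta_1)].\tag{3}$$

These bounds do not involve the length of the delays. For initial functions bounded by $M$ they hold after one delay. We denote by $M_1$ and $M_2$ the upper limits of $|\dot x|$ and $|\ddot x|$ as $t\to\infty$.

### B. The difference system

A bounded Lipschitz lag $\sigma(t)$ defines a *time map* $h(t)=t-\sigma(t)$. The synchronization error is

$$\Delta(t)=y(t)-x(h(t)),\qquad E(h)=\limsup_{t\to\infty}|\Delta(t)|.$$

Writing compositions of maps as products, we introduce

$$k=R^{-1}R_2,\qquad \tilde h=R^{-1}hR.$$

The drive equation says that $G=\dot x+x$ equals $g(x(R\,\cdot))$. Hence $g(x(R_2t))=G(k(t))$ and $g(x(hRt))=G(\tilde h(t))$. With $D=d/dt$, the response equation becomes

$$(D+1)y=\kappa G(\tilde h)+(1-\kappa)G(k)+F,$$

where $F=\kappa[g(y(Rt))-g(x(hRt))]$. For any Lipschitz map $\phi$ we have $G(\phi)=(D+1)x(\phi)+(1-\phi')\dot x(\phi)$. This gives the exact difference system

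$$(D+1)(\Delta-Q)=S+F,\qquad |F(t)|\le q|\Delta(Rt)|,\tag{4}$$

with

$$Q=\kappa x(\tilde h)+(1-\kappa)x(k)-x(h),$$

$$S=\kappa(1-\tilde h')\dot x(\tilde h)+(1-\kappa)(1-k')\dot x(k).$$

The sources $Q$ and $S$ are absent from the difference system of Ref. [7]. They are linear in the drive, whatever the nonlinearity.

Next define

$$\mathcal Th=\kappa\tilde h+(1-\kappa)k,\quad m=\mathcal Th-h,\quad d=\tilde h-k,\quad V=\tfrac12\kappa(1-\kappa)d^2 .$$

Then $\tilde h=\mathcal Th+(1-\kappa)d$ and $k=\mathcal Th-\kappa d$. The quantity $\kappa x(\tilde h)+(1-\kappa)x(k)-x(\mathcal Th)$ is $2V$ times the second divided difference of $x$ at these three points. By the Hermite–Genocchi formula, that divided difference is half an average of $\ddot x$. Thus

$$Q=m\int_0^1\dot x(h+um)\,du+V\int\ddot x(\mathcal Th+ud)\,\varpi(du),\tag{5}$$

where $\varpi$ is a probability measure on $[-2,2]$ depending only on $\kappa$.

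## III. OPTIMAL LAG AND THE STABILITY CONDITION

The error $\Delta$ is bounded, so variation of constants in (4) gives $\limsup|\Delta-Q|\le\limsup|S|+qE(h)$. This step is the classical comparison argument of Halanay [20]. Together with (5) it yields

$$(1-q)E(h)\le M_1\|m\|+M_2\|V\|+M_1\big[|\kappa|\,\|1-\tilde h'\|+(1-\kappa)\|1-k'\|\big].\tag{6}$$

We now choose $h$ so that $m=0$. Assume

$$\Theta=1-\beta_1-|\kappa|(1+\beta_1)>0,\qquad\text{that is,}\qquad \theta=|\kappa|\frac{1+\beta_1}{1-\beta_1}<1.\tag{7}$$

Since $R^{-1}$ has Lipschitz constant at most $1/(1-\beta_1)$, the map $\mathcal T$ contracts the supremum distance by at least the factor $\theta$. It therefore has a unique fixed point $h_*$ with bounded continuous lag:

$$h_*=\kappa R^{-1}h_*R+(1-\kappa)R^{-1}R_2 .\tag{8}$$

For every other time map,

$$(1-\theta)\|h-h_*\|\le\|m\|\le2\|h-h_*\|.\tag{9}$$

To bound the slopes, we rewrite $R\tilde h=hR$ and $Rk=R_2$ as

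$$t-\tilde h=\sigma(Rt)+\tau_1(t)-\tau_1(\tilde h),\qquad t-k=\tau_2(t)-\tau_1(k).\tag{10}$$

Taking Lipschitz constants gives

$$\|1-\tilde h'\|\le\frac{(1+\beta_1)\|1-h'\|+2\beta_1}{1-\beta_1},\qquad \|1-k'\|\le\frac{\beta_1+\beta_2}{1-\beta_1}.$$

Put

$$s_*=\frac{2|\kappa|\beta_1+(1-\kappa)(\beta_1+\beta_2)}{\Theta}.$$

If $\|1-h'\|\le s_*$, the bracket in (6) is at most $\theta s_*+(1-\theta)s_*=s_*$. That bracket also bounds $\|1-(\mathcal Th)'\|$. The iterates of the identity map thus retain this bound, and so does their limit $h_*$.

It remains to estimate $d$. We define the *slip* as the size of the commutator of the access maps,

$$\delta=\|R_2R-RR_2\|.$$

With $\tilde k=R^{-1}kR$ we have $R^2\tilde k=R_2R$ and $R^2k=RR_2$. Hence $\|\tilde k-k\|$ lies between $\delta/(1+\beta_1)^2$ and $\delta/(1-\beta_1)^2$. Moreover, $d=(\tilde k-k)+(\tilde h-\tilde k)$ and $h-k=\kappa d-m$. It follows that

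$$\|d\|\le\frac{\delta}{(1-\beta_1)^2}+\frac{|\kappa|\|d\|+\|m\|}{1-\beta_1},\qquad \frac{\delta}{(1+\beta_1)^2}\le\|d\|+\frac{|\kappa|\|d\|+\|m\|}{1-\beta_1}.\tag{11}$$

For $h=h_*$ the first inequality gives $\|d\|\le\delta/\Theta^2$. Substitution in (6) proves the following.

**Theorem 1.** *Under conditions (2) and (7), every solution of Eqs. (1) satisfies*

$$E(h_*)\le\frac1{1-q}\left[M_1s_*+\frac{|\kappa|(1-\kappa)}{2\Theta^4}M_2\,\delta^2\right].\tag{12}$$

The delays need not be periodic, and the slip enters only through its square. For the reference system, (7) follows from (2) whenever $\beta_1\le2/7$. The condition $a>1.5|b_2|$ then suffices globally, without the factor $(1-\tau_1')^{-1/2}$ of Ref. [7].

## IV. SHARP ERROR LAW

We now show that the order of (12) cannot be improved by another slowly varying lag.

### A. Slow modulations

Let both delays have period $T$. We define the *drift*

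$$\epsilon=\frac1T\int_0^T|1-k'|\,dt .$$

Write $\operatorname{Var}$ for the total variation over one period, and fix a constant $\Lambda$. We assume

$$\epsilon T\ge1,\qquad \operatorname{Var}\tau_1',\ \operatorname{Var}\tau_2'\le\Lambda\epsilon .\tag{13}$$

The first condition says that the lag of $k$ varies by at least one relaxation time per period. A time map is called *slow* if its lag is $T$-periodic and $\operatorname{Var}h'\le\Lambda\epsilon$. Corners, such as those of $|\sin\omega t|$, are allowed.

The derivative of a periodic function has mean zero, so $\beta_1,\beta_2,\|1-h'\|\le\Lambda\epsilon$. Furthermore,

$$k'=\frac{R_2'}{R'\circ k},\qquad \tilde h'=\frac{(h'\circ R)\,R'}{R'\circ\tilde h},$$

and total variation is unchanged by an increasing change of variable. For small $\epsilon$ this gives

$$\operatorname{Var}k'\le C\Lambda\epsilon,\qquad \operatorname{Var}\tilde h'\le\frac{1+\beta_1}{1-\beta_1}\operatorname{Var}h'+C\Lambda\epsilon,\tag{14}$$

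with an absolute constant $C$. Applied to the iterates of $\mathcal T$, this shows that $h_*$ is itself slow once $\Lambda$ is enlarged by a factor depending only on $\kappa$.

A drive at rest is synchronized with any lag, so a lower bound must require some motion.

**Theorem 2.** *Fix $g,\kappa,\Lambda$ and $\gamma,\ell>0$. There are constants $\eta,c,C,W>0$, independent of the delays, with the following property. Let (13) hold, let $h$ be slow, and let $\epsilon,\delta,\|h-h_*\|\le\eta$. Put*

$$Z=\epsilon+|\kappa|\delta^2+\|h-h_*\|.$$

*Then every solution has $E(h)\le CZ$. Moreover, there is an interval $J$ of length $\ell$, independent of the solution, such that*

$$\max_{|t-t_0|\le W}\big(|\Delta(t)|+|\Delta(Rt)|\big)\ge cZ\tag{15}$$

*whenever $h(t_0)\in J+T\mathbb Z$, $|\dot x(h(t_0))|\ge\gamma$, and both $t_0$ and $h(t_0)$ lie at least $2W+1$ beyond the transient.*

We call a drive *active* if every sufficiently late interval of length $\ell$ contains a time with $|\dot x|\ge\gamma$. For such a drive the theorem gives the two-sided law

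$$\boxed{\,E(h)\asymp\epsilon+|\kappa|\delta^2+\|h-h_*\|\,}\tag{16}$$

where $\asymp$ means that the ratio of the two sides lies between positive constants.

The upper bound follows from (6), (9), (11) and (14). For the lower bound, suppose that no suitable $\eta,c,W$ exist. Then there is a sequence of delays and slow maps, with $\eta,c\to0$ and $W\to\infty$, for which every choice of $J$ admits a solution and a time $t_0$ violating (15). We suppress the index of the sequence. By (9) and (11), $\|m\|$, $\|d\|$ and $\|h-k\|$ are $O(\eta)$.

### B. Choice of the interval

We shall choose $J$ and a number $s$ with $\kappa s\le0$ such that, for any $t_0$ with $h(t_0)\in J+T\mathbb Z$,

$$N=|m(t_0)|+|V(t_0)|+|s|\ge c_1Z,\tag{17a}$$

$$1-h',\quad 1-\tilde h',\quad 1-k'=s+o(N).\tag{17b}$$

Here $c_1>0$ is fixed, and (17b) holds uniformly on windows of any fixed length around $t_0$. After passing to a subsequence there are two cases.

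1. *$Z/\epsilon\to\infty$.* By (9) and the second inequality in (11), $Z\le\epsilon+C\max(|m|+|V|)$. Take $s=0$, and centre $J$ at $h(t_1)$, where $t_1$ maximizes $|m|+|V|$. The derivatives of $m$ and $V$, and the three quantities in (17b), are $O(\epsilon)=o(Z)$. Hence (17) holds.

2. *$Z/\epsilon$ is bounded.* The positive and negative parts of $1-k'$ each have mean $\epsilon/2$, and $|1-k'|\le C\epsilon$. So the set on which $|1-k'|\ge\epsilon/4$ and $\kappa(1-k')\le0$ fills at least a fixed fraction of the period. Divide the period into $n_0=\lceil\eta^{-1/2}\rceil$ equal blocks. Their length is at least $1/(\eta n_0)$, which tends to infinity.

   A fixed fraction of the blocks meets this set. By (14), on one of those blocks the variations of $h'$, $\tilde h'$ and $k'$ add up to $O(\epsilon/n_0)=o(\epsilon)$. On the same block, the mean slopes of $h-k$ and $\tilde h-k$ are $O(\eta n_0/T)=o(\epsilon)$, because $1/T\le\epsilon$.

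   Let $s$ be the value of $1-k'$ at a point of the set in this block, and centre $J$ at the image under $h$ of the midpoint of the block. Since $|s|\ge\epsilon/4$, (17) holds.

### C. The limiting equation

Take a violating solution for this $J$. By (17b), $m'$ and $V'$ are $o(N)$ near $t_0$. Along a subsequence, therefore, $(m,V,s)/N$ converges on every fixed window to constants $(\mu,\nu,\varsigma)$ with

$$|\mu|+|\nu|+|\varsigma|=1,\qquad \nu\varsigma\le0 .$$

By (3) and the Arzelà–Ascoli theorem, we may also assume that $x(h(t_0)+v)$ converges locally in $C^1$ to a bounded function $X(v)$, with $|\dot X(0)|\ge\gamma$.

At $t=t_0+v$, every argument of the drive in (5) and in $S$ equals $h(t_0)+v+o(1)$ and has slope $1+o(1)$. For such an argument $\phi$ we have $\ddot x(\phi)=D[\dot x(\phi)]+o(1)$. Consequently

$$Q/N\to\mu\dot X+\nu\ddot X,\qquad S/N\to\varsigma\dot X$$

in the sense of distributions. The failure of (15), together with (17a), gives $\Delta/N\to0$ and $F/N\to0$ locally uniformly. Dividing (4) by $N$, we obtain

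$$\Pi(D)\dot X=0,\qquad \Pi(z)=(z+1)(\mu+\nu z)+\varsigma .$$

The polynomial $\Pi$ is not identically zero. Suppose that $\Pi(i\xi)=0$ for a real $\xi\ne0$. The imaginary part gives $\mu=-\nu$, and the real part then gives $\varsigma=\nu(1+\xi^2)$. Since $\nu\varsigma\le0$, all three constants vanish, which is impossible.

Thus $z\Pi(z)$ has no root on the imaginary axis other than zero, and every solution of $D\,\Pi(D)X=0$ that is bounded on the line is constant. This contradicts $|\dot X(0)|\ge\gamma$ and proves Theorem 2.

## V. OSCILLATING SYNCHRONIZATION WITH CONSTANT COUPLING DELAY

We now take the delays of Ref. [7],

$$\tau_1=\tau_{10}+\tau_{1a}|\sin\omega t|,\qquad \tau_2=\text{const},$$

with $\tau_{10}<\tau_2<\tau_{10}+\tau_{1a}$ and $\tau_{1a}\ge1/2$. From (10), $1-k'=-\tau_1'(k)k'$, so $\epsilon=2\tau_{1a}\omega/\pi$. Conditions (13) hold with $\Lambda=2\pi$. The slip is

$$\delta=\sup_t|\tau_1(t-\tau_2)-\tau_1(t)|=\tau_{1a}|\sin\omega\tau_2|.$$

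For small $\epsilon$ and $\delta$ and an active drive, (16) becomes

$$E(h_*)\asymp\tau_{1a}\omega+|\kappa|\,\tau_{1a}^2\sin^2\omega\tau_2 .\tag{18}$$

The optimal lag $\sigma_*=t-h_*$ is within $|\kappa|\delta/\Theta^2$ of $\tau_2-\tau_1(k(t))$. It therefore changes sign in each period when $\delta$ is small enough. For the values of Ref. [7], namely $(\tau_{10},\tau_{1a},\tau_2)=(10,90,45)$, $\omega=10^{-4}$ and $b_2=0.1$, the explicit bound (12) gives $E(h_*)\le0.013M_1+0.011M_2$.

### A. Correction of the lag

Let $h_0=t-\tau_2+\tau_1(t)$ be the accepted time map, and choose $t_c$ with $\tau_1(t_c)=\tau_2$. Then $h_0(t_c)=k(t_c)=t_c$, while

$$R\tilde h_0(t_c)-R(t_c)=\tau_1(t_c-\tau_2)-\tau_1(t_c).$$

Equation (9) now gives

$$\|h_0-h_*\|\ge\frac{|\kappa|\,|\tau_1(t_c-\tau_2)-\tau_1(t_c)|}{2(1+\beta_1)},$$

which is of first order in the slip.

For example, let $\kappa\ne0$, multiply $\tau_{10},\tau_{1a},\tau_2$ by a large number $\lambda$, and put $\omega=\lambda^{-3}$. Then $\epsilon\asymp\lambda^{-2}$ and $\delta\asymp\lambda^{-1}$. Also $\|h_0-k\|\le\beta_1\|t-k\|=O(\lambda^{-1})$, so $\|h_0-h_*\|\asymp\lambda^{-1}$. For drives that are active with fixed $\gamma$ and $\ell$,

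$$E(h_0)\asymp\lambda^{-1},\qquad E(h_*)\asymp\lambda^{-2}.$$

The correction has a simple form when $\tau_1$ is a fixed smooth periodic function of $\omega t$:

$$\sigma_*=\tau_2-\tau_1+\tau_1'\left(\frac{b_1}{b_3}\tau_2-\tau_1\right)+O(\omega^2).$$

Indeed, inserting this lag in (10) gives $m=O(\omega^2)$, and (9) applies.

### B. Resonant modulation

If $\omega\tau_2$ is a multiple of $\pi$, then $\delta=0$ and $h_*=k$. Theorem 1 gives $E(k)=O(\tau_{1a}\omega)$ for delays of any length. Accurate oscillating synchronization thus also occurs when the modulation period is no longer than the coupling delay.

### C. Absence of exact oscillating synchronization

For the reference system with fixed $\tau_{10},\tau_{1a},\tau_2$, the required motion of the drive can be produced directly. Put $\ell=\tau_{10}+\tau_{1a}$ and $\gamma=0.08/(1+1.2\ell)$. Let $t_1$ be the right endpoint of any late translate $J+nT$.

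The constants $0$ and $6/7$ solve (1a). By continuity, some constant initial function between them gives $x(t_1)=0.4$. If $|\dot x|<\gamma$ throughout $J+nT$, then $|x(Rt_1)-0.4|<\gamma\ell$. Hence $\dot x(t_1)>0.08-1.2\gamma\ell=\gamma$, a contradiction.

Theorem 2 therefore applies. For small $\omega$ and any slow map near $h_*$, including $h_0$, every late period has an initial condition for which the error reaches a fixed multiple of $\omega$. None of these maps gives an exact synchronization manifold.

## VI. LOCKED OSCILLATING SYNCHRONIZATION

Much higher accuracy is possible outside the slow regime. We restore $a$ and let it grow, keeping $g$, $\kappa$ and the delays fixed. This is equivalent to stretching the delays and their period by the factor $a$. The delays have a common period $T$, and no smallness of $\beta_1$ or $\beta_2$ is assumed.

We call $t_*$ a *holding point of order $p$*, with $p$ a positive integer, if $\tau_1$ is $C^1$ near $t_*$ and

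$$\tau_1(t_*)=pT,\qquad L|R'(t_*)|<1 .$$

The inequality is a uniform version of the criterion for laminar chaos in Ref. [14]. Such a point is an attracting fixed point of $r=R+pT$. Let $P(t_*)$ be the component of its basin that contains it. This is a bounded open interval with $r(P)\subset P$.

**Theorem 3.** *Let $t_*$ and $\hat t$ be holding points of the same order $p$, with $R_2(t_*)+pT\in P(\hat t)$. Then*

$$U=\{t\in P(t_*):\ R_2(r^nt)+pT\in P(\hat t)\ \text{for all } n\ge0\}$$

*is an open neighbourhood of $t_*$. For compact sets $K\subset U$ and $\hat K\subset P(\hat t)$ there are $C,c>0$ such that, for all $a\ge1$ and all solutions,*

$$\limsup_{n\to\infty}\ \max_{t\in K,\ t'\in\hat K}|y(t+nT)-x(t'+nT)|\le Ce^{-ca}.\tag{19}$$

Around the times $t_*+nT$, the response thus follows the drive with the lag $t_*-\hat t$. The value of $\tau_2$ enters this lag only by selecting an interval $P(\hat t)$.

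### A. Plateaus of the drive

For an interval $I$, put $|w|_I=\limsup_n\sup_{I+nT}|w|$. Let $I^-$ be $I$ extended to the left by a length $\zeta>0$. If $\dot w=a(v-w)$, variation of constants gives

$$|w|_I\le e^{-a\zeta}|w|_{I^-}+|v|_{I^-}.\tag{20}$$

We say that $w$ is *small at $t$* if $|w|_I\le Ce^{-ca}$ on some interval $I$ around $t$, uniformly over solutions and $a\ge1$.

Apply (20) to $w=\dot x/a$ and $v=a^{-1}D[g(x(Rt))]$. Since $\limsup|w|\le2M$,

$$|w|_I\le2Me^{-a\zeta}+L\operatorname{Lip}(R|_{I^-})\,|w|_{r(I^-)}.\tag{21}$$

Around a holding point, choose a short symmetric interval $I$ and a small $\zeta$ such that $\operatorname{Lip}(R|_{I^-})\le\rho<1/L$ and $r(I^-)\subset I$. Then

$$|w|_I\le\frac{2Me^{-a\zeta}}{1-L\rho}.\tag{22}$$

By (21), smallness at $r(t)$ implies smallness at $t$. Hence $w$ is small at every point of $P(\hat t)$.

Put $\hat x_n=x(\hat t+nT)$. We cover a compact subinterval of $P(\hat t)$ by finitely many such neighbourhoods and integrate $\dot x=aw$. On its $n$th translate, $x-\hat x_n$ is then exponentially small as $n\to\infty$. The factor $a$ is absorbed by decreasing $c$.

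### B. Locking of the response

Choose the interval $I$ around $t_*$ as above, small enough that $I^-\subset P(t_*)$ and $R_2(I^-)+pT\subset P(\hat t)$. Then $I\subset U$. Every orbit in $P(t_*)$ enters the interior of $I$ after finitely many steps, so $U$ is open. Clearly $r(U)\subset U$.

On $P(t_*)+nT$ define $e=y-\hat x_n$. Then $\limsup|e|\le4M$ and $\dot e=a(v-e)$, with

$$v=\kappa[g(y(Rt))-g(\hat x_{n-p})]+(1-\kappa)[g(x(R_2t))-g(\hat x_{n-p})]+[g(\hat x_{n-p})-\hat x_n].$$

The last bracket equals $w(\hat t+nT)$. It is exponentially small, and by Sec. VI A so is the second bracket on translates of compact subsets of $U$. The first term is at most $q|e(Rt)|$. For any compact interval with $I^-\subset U$, (20) now gives

$$|e|_I\le Ce^{-ca}+q\,|e|_{r(I^-)}.$$

Around $t_*$ we have $r(I^-)\subset I$, so (2) shows that $e$ is small at $t_*$. The same inequality carries smallness from $r(t)$ to $t$, and hence to all of $U$. Compactness and Sec. VI A give (19).

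The hypotheses of Theorem 3 persist under $T$-periodic perturbations that are $C^1$-small for $\tau_1$ and uniformly small for $\tau_2$. This is because attracting fixed points persist, as do compact subintervals of their basins.

### C. Examples

1. *Rectified sinusoidal modulations.* For the reference system, take

$$\tau_1=6\pi-\tfrac12+|\sin t|,\qquad \tau_2=5\pi+2\pi|\sin(t/6)|,\qquad T=6\pi .$$

   The points $t_j=\pi/6+j\pi$ are holding points of order one, since $1.8(1-\cos\frac\pi6)<1$. The map $r(t)=t+\frac12-|\sin t|$ is increasing, and $P(t_j)=(t_j-\pi/3,\ t_j+2\pi/3)$.

   For $j=0,\dots,5$, the numbers $[R_2(t_j)+T-t_j]/\pi$ are, to two decimals,

$$0.83,\quad -0.15,\quad -0.81,\quad -0.99,\quad -0.64,\quad 0.15 .$$

   The locked lags are therefore $-\pi,\,0,\,\pi,\,\pi,\,\pi,\,0$. In each period the response passes from anticipatory through complete to lag synchronization, and back.

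   The intervals $P(t_j)$ cover the line except for their endpoints. For this $\tau_1$, locking hence occurs for an open and dense set of $6\pi$-periodic coupling delays. The lag at $t_j$ is a staircase function of $\tau_2(t_j)$ with steps of width $\pi$.

2. *Constant coupling delay and any prescribed pattern.* Choose finitely many integers $j_i$, an integer $p_0\ge2+\max j_i$, and $0\le\rho<1/L$. Choose disjoint closed intervals $I_i$ inside one period, with interior points $t_i$. Put

$$\tau_2=p_0T,\qquad \tau_1(t)=(p_0-j_i)T+(1-\rho)(t-t_i)\quad\text{on } I_i,$$

   and complete $\tau_1$ to a smooth positive periodic function. Then $t_i$ is a holding point of order $p_0-j_i$. Theorem 3 applies with $\hat t=t_i-j_iT$ and $U\supset I_i$.

   The response therefore runs through the prescribed lags $j_iT$, of either sign, with exponentially small error. The intervals $I_i$ can fill any fraction of the period less than one. The case $\rho=0$ resembles the reset delay of Ref. [11].

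## VII. CHAOTIC DYNAMICS OF THE DRIVE IN THE LOCKED REGIME

Finally we show that, for the reference system, the locked response copies a chaotic signal. The argument uses the idea of covering relations [21].

Put $A=[0.70,0.87]$, $A_0=[0.70,0.792]$ and $A_1=[0.805,0.87]$. The second iterate $g^2(z)$ equals $2.4-2.16z$ on $A_0$ and $3.24z-1.92$ on $A_1$. Its inverse branches

$$\psi_0(z)=\frac{2.4-z}{2.16},\qquad \psi_1(z)=\frac{z+1.92}{3.24}$$

map $[0.69,0.88]$ into $A_0$ and $A_1$, respectively.

Take finitely many holding points $t^i$, of orders $p_i$, whose chains $t^i+p_iT\mathbb Z$ are disjoint. Choose the intervals $I^-$ of (22) around the chain points so short that they are disjoint, and start the drive at a time outside all of them. Let $t^i$ be the last point of its chain before the start.

For $z=(z^i)$ with all $z^i\in A$, take an initial function that equals $z^i$ on the interval around $t^i$, is bounded by $M$, and depends continuously on $z$. Its derivative vanishes on those intervals. Induction with the finite-time form of (21) shows that the bound (22) holds at every later chain point. For large $a$, the values $x_n^i=x(t^i+2np_iT)$ therefore obey

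$$x_{n+1}^i=g^2(x_n^i)+\xi_n^i(z),\qquad |\xi_n^i(z)|\le0.01,$$

where each $\xi_n^i$ is continuous in $z$.

Now prescribe symbols $\alpha_n^i\in\{0,1\}$ and a length $n_1$. Starting from $u_{n_1}^i=0.8$, define backwards

$$u_n^i=\psi_{\alpha_n^i}\big(u_{n+1}^i-\xi_n^i(z)\big).$$

The map $z\mapsto(u_0^i)$ sends a cube continuously into itself, so it has a fixed point by Brouwer's theorem. At this fixed point, $x_n^i=u_n^i\in A_{\alpha_n^i}$ for all $n<n_1$. Letting $n_1\to\infty$ and using compactness of the cube, we obtain the following.

**Theorem 4.** *For the reference system and all sufficiently large $a$, any choice of one binary sequence $\alpha^i$ per chain is realized by a solution with $x(t^i+2np_iT)\in A_{\alpha_n^i}$ for all $n\ge0$.*

Since $A_0$ and $A_1$ are separated, the number of distinguishable drive signals grows at an exponential rate of at least $\sum_i\ln2/(2p_iT)$. In the first example, the six chains carry six independent sequences. The three types of synchronization are thus distinct, and are not an artifact of a periodic drive.

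## VIII. SUMMARY AND CONCLUSIONS

In this paper we have derived the exact difference system for oscillating synchronization and identified the optimal lag as the solution of Eq. (8). It gives the global bound (12). For slow modulation and an active drive, the error has the exact order (16): the drift, plus the squared slip, plus the distance from the optimal lag. This replaces the lag $\tau_2-\tau_1(t)$ by one that is an order more accurate in the slip, and it shows that the drift term cannot be removed.

We have also shown that strong modulation produces locked oscillating synchronization with exponentially small error, on an open set of delays. Every periodic pattern of integer multiples of the period can be realized as a sequence of lags with a constant coupling delay. The reference drive has independent chaotic sequences on its plateaus.

The lower bound is restricted to small slip and to slowly varying lags near $h_*$, and its constants are not explicit. The exponential estimate holds on the stated windows and not in the bursts between them. The intermittency statistics and the concealment of the delay reported in Ref. [7] are separate questions that we have not treated.

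## References

[1] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983); L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] M. G. Rosenblum, A. S. Pikovsky, and J. Kurths, Phys. Rev. Lett. **78**, 4193 (1997).

[3] H. U. Voss, Phys. Rev. E **61**, 5115 (2000).

[4] D. V. Senthilkumar and M. Lakshmanan, Phys. Rev. E **71**, 016211 (2005).

[5] W. H. Kye, M. Choi, S. Rim, M. S. Kurdoglyan, C. M. Kim, and Y. J. Park, Phys. Rev. E **69**, 055202(R) (2004).

[6] E. M. Shahverdiev, R. A. Nuriev, R. H. Hashimov, and K. A. Shore, Chaos Solitons Fractals **25**, 325 (2005).

[7] D. V. Senthilkumar and M. Lakshmanan, Chaos **17**, 013112 (2007); arXiv:nlin/0510028.

[8] D. Ghosh, S. Banerjee, and A. Roy Chowdhury, Europhys. Lett. **80**, 30006 (2007).

[9] D. V. Senthilkumar, J. Kurths, and M. Lakshmanan, Phys. Rev. E **79**, 066208 (2009).

[10] B. Karmakar, D. Biswas, and T. Banerjee, Chaos **30**, 063149 (2020).

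[11] G. Ambika and R. E. Amritkar, Phys. Rev. E **79**, 056206 (2009).

[12] D. Ghosh, I. Grosu, and S. K. Dana, Chaos **22**, 033111 (2012).

[13] A. Otto, D. Müller, and G. Radons, Phys. Rev. Lett. **118**, 044104 (2017).

[14] D. Müller, A. Otto, and G. Radons, Phys. Rev. Lett. **120**, 084102 (2018).

[15] T. Khatun, D. Biswas, and T. Banerjee, Eur. Phys. J. Plus **137**, 561 (2022).

[16] D. D. Kulminskiy, V. I. Ponomarenko, and M. D. Prokhorov, Tech. Phys. Lett. **48**, No. 2 (2022), doi:10.21883/TPL.2022.02.53581.19044.

[17] N. J. Corron, J. N. Blakely, and S. D. Pethel, Chaos **15**, 023110 (2005).

[18] D. Ortiz del Campo, T. Galla, and R. Toral, arXiv:2603.02918 (2026).

[19] H. Lu and Z. He, IEEE Trans. Circuits Syst. I **43**, 700 (1996).

[20] A. Halanay, *Differential Equations: Stability, Oscillations, Time Lags* (Academic Press, New York, 1966).

[21] P. Zgliczyński and M. Gidea, J. Differential Equations **202**, 32 (2004).
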